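\documentclass[aps,prx,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\de}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Origin and amplitude of the square root singularity of the inverse
participation ratio on the Bethe lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we study the eigenstates of the Anderson model on the Bethe lattice as the transition is approached from the insulating side. Numerical work has found that the inverse participation ratios (IPRs) reach their critical values with a square root singularity. We prove that the solution of the cavity equations is an analytic function of the disorder distribution and of the exponent $\beta$ of its power-law tail, through the critical value $\beta=1/2$. Each IPR is therefore exactly of the form $\mathcal A+\mathcal B\,(\beta-1/2)$, with $\mathcal A$ and $\mathcal B$ analytic in the disorder, and we show that $\mathcal B>0$. This holds for every connectivity, at every critical point inside the spectrum, and for a class of distributions that includes the box. The square root law follows whenever the critical surface is crossed transversally. For Gaussian or Cauchy disorder it is then the first term of a convergent series. For Cauchy disorder at the band center we also prove transversality. The amplitudes are integrals of a positive zero mode of the cavity equations, and for the participation entropy we obtain the amplitude in closed form.
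\end{abstract}

\maketitle

\section{Introduction}

Anderson localization (AL), the confinement of a quantum particle by a random potential~\cite{anderson}, gives rise to a phase transition whose critical properties are known exactly in very few cases~\cite{evers}. The Bethe lattice (BL) is the most important of them. On a tree the Green's functions obey closed recursion relations, and the transition is located by a linear integral operator~\cite{aat}. The supersymmetric solution~\cite{efetov,zirnbauer,mf91,mf94} predicts that the inverse participation ratios (IPRs) $I_p$ stay finite down to the critical disorder $W_c$ (see Ref.~\cite{review} for a review). On the mathematical side, extended states~\cite{klein}, localization criteria~\cite{aw} and mobility edges at large connectivity~\cite{al} have been established. The near-critical ordered phase of a related $\sigma$ model has also been treated rigorously~\cite{pw}.

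How the IPRs approach their critical values was examined only recently. With an improved population dynamics algorithm, Rizzo and Tarzia~\cite{rt} found that
\begin{equation}\label{eq:RT}
I_p\simeq I_p^{(c)}+a_p\sqrt{W-W_c}\,.
\end{equation}
The exponent $\beta$ of the tail of the order parameter distribution has a well-known square root singularity. Their data show that the prefactor of the tail and the bulk of the distribution share it, and they left the reason as an open question. Later work~\cite{rtv1,rtv2} analyzed finite-size and finite-regulator corrections, by asymptotic matching in a toy $\sigma$ model and, under explicit assumptions, in the Anderson model. Ref.~\cite{sv} described the merging of the exponents $\beta$ and $1-\beta$ as a collision of fixed points. To our knowledge Eq.~\eqref{eq:RT} has remained a numerical observation.

The first result of this work is a rigorous and exact form of this law for the Anderson model itself (Theorem~\ref{th:main}). We treat $\beta$ as a variable independent of the disorder and show that the cavity solution is then analytic at the transition. The only source of singularity is the inversion of the relation between $\beta$ and the disorder. The derivative of the solution with respect to $\beta$ has a definite sign, so the singular term is present in every IPR.

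The second result is an amplitude relation (Theorem~\ref{th:entropy}). The singular part of the participation entropy, which is a bulk quantity, is fixed by the square of the amplitude of the critical tail.

Several ingredients have precedents. Zero modes of the cavity equations were introduced in Refs.~\cite{rtv1,rtv2} to describe the effect of a finite regulator. The critical tail of scalar linear recursions on trees was determined in Ref.~\cite{bk}. Splitting a solution into an explicit tail and a faster decaying remainder is the far-field/core method of the theory of fronts~\cite{ahs}, and our use of the Mellin transform follows Ref.~\cite{kondratiev}.

The plan is the following. Sec.~\ref{sec:model} defines the model and the critical point. In Sec.~\ref{sec:critical} we construct the critical solution and its zero mode. Sec.~\ref{sec:IPR} contains the main results, and Sec.~\ref{sec:conclusions} lists what remains open. The proofs of three lemmas and the treatment of Cauchy disorder are given in the Appendices.

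\section{The model and its critical point}\label{sec:model}

On the infinite tree of degree $k+1$, with $k\ge2$, we consider
\begin{equation}
H=-\sum_{\langle i,j\rangle}\big(|i\rangle\langle j|+|j\rangle\langle i|\big)+\sum_i\epsilon_i|i\rangle\langle i|\,,
\end{equation}
with independent, identically distributed $\epsilon_i$. We fix an energy $E$ and call $\mu$ the density of $\epsilon_i-E$, so that a change of the disorder strength or of the energy is a change of $\mu$. Let
\[
\omega_\gamma(h)=(1+h^2)^{\gamma-1}.
\]
A probability density is \emph{admissible} if it is continuous almost everywhere and bounded by a multiple of $\omega_0$. Distances between densities are measured in the Banach space $\cM$ with norm $\|\mu\|=\sup\,(|\mu|*\omega_0)/\omega_0$, where $*$ is convolution. On functions supported in a fixed interval this norm is equivalent to the $L^1$ norm. Hence the box of width $W$ is a locally Lipschitz function of $(W,E)$ in $\cM$. The Gaussian and Cauchy densities are analytic functions of $(W,E)$. Throughout, $C$ denotes a constant, $\asymp$ denotes two-sided bounds up to positive constants, and functions equal almost everywhere are identified.

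With $G=(H-E-\ii\eta)^{-1}$, the IPRs are defined for $p>1$ as in Ref.~\cite{rt}:
\begin{equation}\label{eq:Ip}
I_p=\frac{\sqrt\pi\,\Gamma(p/2)}{\Gamma((p-1)/2)}\lim_{\eta\to0^+}\frac{\eta^{p-1}\avg{|G_{00}|^p}}{\avg{\mathrm{Im}\,G_{00}}}\,.
\end{equation}
They represent the average of $\sum_i|\psi(i)|^{2p}$ over eigenstates at energy $E$. The participation entropy $S=-\partial_pI_p|_{p=1^+}$ represents the average of $-\sum_i|\psi(i)|^2\ln|\psi(i)|^2$.

At $\eta=0$ the inverse cavity Green's functions obey
\begin{equation}\label{eq:cavity}
h_i=\epsilon_i-E-\sum_{j}1/h_j\,,
\end{equation}
where $j$ runs over the $k$ children of $i$. A probability density $\Phi_0$ is \emph{stationary} for this recursion if
\begin{equation}\label{eq:stat}
\Phi_0=\mu*(R\Phi_0)^{*k},\qquad R\Phi_0(x)=x^{-2}\Phi_0(-1/x)\,.
\end{equation}
Put $q=\mu*(R\Phi_0)^{*(k-1)}$. Up to a change of variables, the operator of Abou-Chacra, Anderson and Thouless~\cite{aat} acts on $F\in L^\infty(\mathbb R)$ as
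\begin{equation}\label{eq:T}
T_\beta F(h)=k\int q(V)\,\nu_V(h)^{2-2\beta}F(m_Vh)\,\de V,\qquad
m_Vh=\frac{-1}{h-V},\quad \nu_V(h)=\sqrt{\frac{1+h^2}{1+(h-V)^2}}\,.
\end{equation}
For real $\beta$ let $\lambda_\beta$ be its spectral radius. We use the standard criterion for the transition. An admissible density $\mu_c$ is \emph{critical} if its support meets $(-2\sqrt k,2\sqrt k)$, so that $E$ lies inside the spectrum, and it has a stationary density with $\lambda_{1/2}=1$. The following facts are proved in App.~\ref{app:T}.

\begin{lemma}\label{lem:T}
Let $\mu_c$ be critical.

(a) $\Phi_0\asymp\omega_0$ and $q\asymp\omega_0$. The density $\Phi_0$ continues to a solution of Eq.~\eqref{eq:stat} in $\omega_0L^\infty$ that is analytic in $\mu\in\cM$ near $\mu_c$. For admissible $\mu$ this solution is a stationary density with the same bounds.

(b) For $0<\beta<1$, $\lambda_\beta$ is a simple isolated eigenvalue, with eigenfunction $F_\beta\asymp1$. Both are analytic in $(\beta,\mu)$ near $(1/2,\mu_c)$, and $\lambda_\beta=\lambda_{1-\beta}$.

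(c) At $\mu_c$ one has $c_2\equiv\frac12\partial_\beta^2\lambda_\beta|_{\beta=1/2}>0$, and $1-T_{1/2+\ii\tau}$ is invertible for real $\tau\neq0$.
\end{lemma}

Near $\mu_c$ we always use this branch $\Phi_0$. At $\mu_c$ we normalize the eigenfunction by
\begin{equation}\label{eq:norm}
\int F_{1/2}(h)F_{1/2}(1/h)\,\omega_0(h)\,\de h=1\,.
\end{equation}
By symmetry $\lambda_\beta$ is an analytic function of $(\beta-1/2)^2$ and $\mu$. Since $c_2>0$, the equation $\lambda_\beta=1$ is locally equivalent to
\begin{equation}\label{eq:beta}
\Big(\beta-\frac12\Big)^2=\Delta(\mu)=\frac{1-\lambda_{1/2}(\mu)}{c_2+O(\|\mu-\mu_c\|)}\,,
\end{equation}
with $\Delta$ analytic. We say that an admissible $\mu$ is \emph{on the localized side} if $\lambda_{1/2}(\mu)\le1$, and we then put $\beta(\mu)=1/2+\sqrt{\Delta(\mu)}$.

For the box with $k=2$ and $E=0$, Ref.~\cite{tm} found numerically that $\lambda_{1/2}\simeq1-c_1(W-W_c)$, with $W_c\simeq18.17$ and $c_1\simeq0.0308$, and that $c_2\simeq3.18$.

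\section{The self-consistent equations and their critical solution}\label{sec:critical}

\subsection{A symmetric form of the equations}

By Kolmogorov's extension theorem, a stationary density defines random variables $h_i$ on all nodes $i\ne0$. They have density $\Phi_0$, satisfy Eq.~\eqref{eq:cavity}, and are independent on disjoint branches. Let $\bar\imath$ be the parent of $i$ and put $\psi_0=1$, $\psi_i=\psi_{\bar\imath}/h_i$. It is convenient to distribute the squared norm of $\psi$ over the edges. With $\theta=1/(k+1)$ we define
\begin{equation}
N_i=\frac{\theta}{\psi_i^2}\sum_{l}\big(\psi_l^2+\psi_{\bar l}^2\big)=\theta(1+h_i^2)+\sum_j\frac{N_j}{h_j^2}\,,
\qquad
\hat m=\sum_i\psi_i^2=\sum_{j\in\partial0}\frac{N_j}{h_j^2}\,,
\end{equation}
where $l$ runs over $i$ and its descendants. Let $\Phi(h,s)\,\de h=\avg{e^{-sN_i};h_i\in\de h}$ for $s>0$, and introduce
\[
Rw(x,s)=x^{-2}w(-1/x,sx^2),\qquad e^t=s(1+h^2),\qquad d=\exp(-\theta e^t)\,.
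\]
Convolutions always act on the first variable, at fixed $s$. The recursion for $N_i$ reads
\begin{equation}\label{eq:Phi}
\Phi=d\cdot\big[\mu*(R\Phi)^{*k}\big].
\end{equation}
Truncating $N_i$ after $n$ generations shows that $\Phi$ is the decreasing limit of the iterates $\Phi_n$ of Eq.~\eqref{eq:Phi} started from $\Phi_0$. The advantage of this form is that $R$ preserves $t$, and so commutes with $d$.

The next lemma, proved in App.~\ref{app:eta}, justifies the formula for the IPRs of Refs.~\cite{mf94,rt}. Let $\Sigma=\sum_{j\in\partial0}1/h_j$ and
\begin{equation}\label{eq:Q}
\hat Q(s)=\avg{\mu(\Sigma)e^{-s\hat m}}=\big[\mu*(R\Phi)^{*(k+1)}\big](0,s),\qquad
\rho=\avg{\mu(\Sigma)}=(\Phi_0*R\Phi_0)(0)>0\,.
\end{equation}

\begin{lemma}\label{lem:eta}
Suppose that $N_i<\infty$ almost surely. Then $1/h_i$ is the $\eta\to0^+$ limit of the cavity Green's function, $\avg{\mathrm{Im}\,G_{00}}\to\pi\rho$, the limit~\eqref{eq:Ip} exists, and
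\begin{equation}\label{eq:IpQ}
I_p=\frac{1}{\rho\,\Gamma(p-1)}\int_0^\infty s^{p-2}\hat Q(s)\,\de s,\qquad
S=\int_0^\infty\Big(e^{-s}-\frac{\hat Q(s)}{\rho}\Big)\frac{\de s}{s}\,.
\end{equation}
\end{lemma}

Thus $\hat Q$ is the Laplace transform of the distribution called $Q(0,\hat m)$ in Ref.~\cite{rt}.

\subsection{The linearized regime}

For $0\le\gamma\le1$ let $X_\gamma$ be the Banach space of functions with $|w|\le C\omega_0e^{\gamma t}=Cs^\gamma\omega_\gamma$. The map $R$ is an isometry of $X_\gamma$. Splitting the integrals at $|x|=|h|/2$ gives $\omega_0*\omega_\gamma\asymp\omega_\gamma$, and $\omega_\alpha*\omega_\alpha\le C\omega_\alpha\le C\omega_{2\alpha}$ for $0\le\alpha<1/2$. The first bound also gives $|\mu|*\omega_\gamma\le C\|\mu\|\omega_\gamma$. Convolution is therefore a bounded bilinear map
\begin{equation}\label{eq:conv}
\cM\times X_\gamma\to X_\gamma,\qquad X_0\times X_\gamma\to X_\gamma,\qquad X_\alpha\times X_\alpha\to X_{2\alpha}\quad(\alpha<1/2).
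\end{equation}

At small $s$ the relevant operator is $\cL_0w=k\,q*Rw$. It is bounded on every $X_\gamma$ and satisfies $\cL_0(\omega_0e^{\beta t}F)=\omega_0e^{\beta t}T_\beta F$. Its power-law modes are
\[
Y_\beta=\omega_0e^{\beta t}F_\beta,\qquad \cL_0Y_\beta=\lambda_\beta Y_\beta\,.
\]
We write $Y=Y_{1/2}$ and $Y'=\partial_\beta Y_\beta|_{\beta=1/2}=(t+O(1))Y$. At the critical point $\cL_0$ leaves both $Y$ and $Y'$ invariant. App.~\ref{app:mellin} shows that there are no other slowly decaying modes:

\begin{lemma}\label{lem:mellin}
At $\mu_c$ there is $\sigma\in(1/2,2/3)$ with $\lambda_\sigma>1$ and the following property. Let $\cX=X_{1-\sigma}+X_\sigma$. If $w\in\cX$ and $(1-\cL_0)w\in X_\sigma$, then $w=a'Y'+aY+v$, with constants $a',a$ and $v\in X_\sigma$.
\end{lemma}

If in addition $|w|\le CY$ for $t\le0$, then clearly $a'=0$. We fix this $\sigma$ from now on.

We write $\Phi=d\,(\Phi_0-y)$ and $u=\Phi_0-\Phi=(1-d)\Phi_0+d\,y$. Then Eq.~\eqref{eq:Phi} becomes
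\begin{equation}\label{eq:y}
(1-\cL_0)y=\cR(y)\equiv\cL_0\big[(1-d)(\Phi_0-y)\big]-\sum_{n=2}^k\binom kn\,\mu*(R\Phi_0)^{*(k-n)}*(-Ru)^{*n}.
\end{equation}
For $y\in\cX$ we have $(1-d)(\Phi_0-y)\in X_\sigma$ and $u\in X_0\cap X_{1-\sigma}\subset X_{\sigma/2}$. By Eq.~\eqref{eq:conv}, \emph{$\cR$ is a bounded polynomial map from $\cX$ to $X_\sigma$, analytic in $\mu$.}

We will also use the symmetric pairing
\begin{equation}\label{eq:pair}
[w_1,w_2]=\int_0^\infty(w_1*Rw_2)(0,s)\frac{\de s}{s^2}=\iint\bar w_1(h,t)\,\bar w_2(1/h,t)\,e^{-t}\omega_0(h)\,\de h\,\de t\,,
\end{equation}
where $\bar w=w/\omega_0$ is regarded as a function of $(h,t)$. Multiplication by $d$ is symmetric for this pairing. So is $\cL_0$, because $[\cL_0w_1,w_2]=k\int(q*Rw_1*Rw_2)(0,s)\,\de s/s^2$. We use these symmetries only for nonnegative or absolutely integrable integrands.

\subsection{The solution at the critical point}

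The operator $\cK w=d\,\cL_0w$ acts like a random walk in $t$ that is absorbed at large $t$.

\begin{lemma}\label{lem:K}
(a) For $\mu$ near $\mu_c$ on the localized side, $\cK^nY\to0$ as $n\to\infty$.

(b) At $\mu_c$, $\sum_{n\ge0}\cK^n\big[(1-d)Y+d\,Y_\sigma\big]\le CY$.
\end{lemma}

\begin{proof}
(a) The sequence decreases to a limit $Z=\cK Z$ with $0\le Z\le d\,Y$. Then $\cL_0Z=Z/d\ge Z+(1-d)Z$. Pairing with $Y_{1/2+\delta}$, $\delta>0$, gives
\[
[Y_{1/2+\delta},(1-d)Z]\le(\lambda_{1/2+\delta}-1)\,[Y_{1/2+\delta},Z]\le C\delta^2\cdot\delta^{-1}.
\]
Letting $\delta\to0$ and using Fatou's lemma, we get $Z=0$.

(b) Let $B=MY-d\,Y_\sigma$, which is nonnegative for large $M$. Then
\[
(1-\cK)B=M(1-d)Y+(\lambda_\sigma-1)\,d\,Y_\sigma-d\,\cL_0[(1-d)Y_\sigma]\,.
\]
Since $(1-d)Y_\sigma\in X_1$, the last term has modulus at most $Cd\,\omega_0e^t$. For $t$ below some $t_1$ this is less than half of the second term. For $t\ge t_1$ it is less than half of the first term, if $M$ is large. Hence $(1-d)Y+d\,Y_\sigma\le C(1-\cK)B$, and the series telescopes.
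\end{proof}

For the rest of this section $\mu=\mu_c$. Since $0\le\Phi_n\le\Phi_0$, the differences $u_n=\Phi_0-\Phi_n$ satisfy $u_{n+1}\le(1-d)\Phi_0+\cK u_n$. Moreover $(1-d)\Phi_0\le C[(1-d)Y+d\,Y_\sigma]$. Lemma~\ref{lem:K}(b) then gives $u\le CY$. In particular $\Phi\to\Phi_0$ as $s\to0$, so $N_i$ is almost surely finite and $\Phi>0$. Also $0\le y\le\cL_0u\le CY$. By Eq.~\eqref{eq:y} and Lemma~\ref{lem:mellin}, the critical solution has the form
\begin{equation}\label{eq:yc}
y_*=c_*Y+v_*,\qquad v_*\in X_\sigma\,.
\end{equation}

\subsection{The zero mode}

Linearizing Eq.~\eqref{eq:y} around $y_*$ gives the operator $1-\cL$, where
\[
\cL w=\cL_0w+\cR'(y_*)w=k\,\tilde q*R(d\,w),\qquad \tilde q=\mu*(R\Phi)^{*(k-1)},\qquad 0<\tilde q\le q\,.
\]
This operator has three properties.

(i) $\cL-\cL_0$ is bounded from $\cX$ to $X_\sigma$, so Lemma~\ref{lem:mellin} also holds with $\cL$ in place of $\cL_0$.

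(ii) $[\cL w_1,d\,w_2]=[d\,w_1,\cL w_2]$.

(iii) If $0\le w\le\cL w$ and $d\,w\le CY$, then $w=0$. Indeed $d\,w\le\cK^n(d\,w)\to0$ by Lemma~\ref{lem:K}(a).

\begin{lemma}\label{lem:zero}
(a) $1-\cL$ is an isomorphism from $\mathbb RY\oplus X_\sigma$ onto $X_\sigma$.

(b) There is a unique $\zeta\in-Y'+\mathbb RY+X_\sigma$ with $\cL\zeta=\zeta$. It is strictly positive.

(c) For $v\in X_\sigma$ and $a\in\mathbb R$,
\begin{equation}\label{eq:green}
\big[d\,\zeta,(1-\cL)(aY+v)\big]=c_2\,a\,.
\end{equation}
\end{lemma}

\begin{proof}
(a) The map is bounded by (i), and injective by (iii) applied to $|w|$. Given $J\in X_\sigma$, we have $|\cL^{n+1}J|\le\cL_0\cK^n(d\,|J|)$. By Lemma~\ref{lem:K}(b) the series $w=\sum_n\cL^nJ$ converges pointwise, with $|w|\le|J|+CY$. It solves $(1-\cL)w=J$, and Lemma~\ref{lem:mellin} puts it in $\mathbb RY\oplus X_\sigma$.

(b) Since $(1-\cL)Y'=(\cL_0-\cL)Y'\in X_\sigma$, existence and uniqueness follow from (a). The term $-Y'$ makes $\zeta$ positive for $t$ below some $t_1$. The negative part of $\zeta$ thus satisfies the hypotheses of (iii), and $\zeta\ge0$. Because $\tilde q>0$, the equation $\zeta=\cL\zeta$ gives $\zeta>0$ whenever $s<e^{t_1}$. Using it once more gives $\zeta>0$ for all $s$.

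(c) Put $w_\delta=aY_{1/2+\delta}+v$. For small $\delta>0$ the pairing $[d\,\zeta,|w_\delta|]$ is finite, so (ii) gives $[d\,\zeta,(1-\cL)w_\delta]=0$. On the other hand,
\[
(1-\cL)w_\delta=(1-\cL)w_0+a(1-\lambda_{1/2+\delta})Y_{1/2+\delta}+a(\cL_0-\cL)(Y_{1/2+\delta}-Y)\,.
\]
The last term tends to zero in $X_\sigma$, on which $[d\,\zeta,\cdot\,]$ is continuous. By Eqs.~\eqref{eq:norm} and~\eqref{eq:pair}, $[d\,\zeta,Y_{1/2+\delta}]=\delta^{-2}+O(\delta^{-1})$. Since $1-\lambda_{1/2+\delta}\sim-c_2\delta^2$, the limit $\delta\to0$ gives Eq.~\eqref{eq:green}.
\end{proof}

We apply Eq.~\eqref{eq:green} to $Dy_*$, where $D=s\,\partial_s$. We have
\[
y_*(h,s)=\Big\langle\mu\Big(h+\sum_j1/h_j\Big)\Big(1-e^{-s\sum_jN_j/h_j^2}\Big)\Big\rangle ,
\]
so the inequality $xe^{-x}\le1-e^{-x}$ gives $0\le Dy_*\le y_*\le CY$. The operator $D$ commutes with $R$, and $Dd=-\theta e^td$. Differentiating $y_*=\Phi_0-\mu*(R\Phi)^{*k}$ therefore gives
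\[
(1-\cL)Dy_*=\theta\,\cL(e^t\Phi/d)\in X_\sigma\,.
\]
By Lemma~\ref{lem:mellin}, $Dy_*\in aY+X_\sigma$ for some $a$. Integrating in $t$ and comparing with Eq.~\eqref{eq:yc} gives $a=c_*/2$. Eq.~\eqref{eq:green} and (ii) now yield the sum rule
\begin{equation}\label{eq:sumrule}
[\zeta,e^t\Phi]=\frac{k+1}{2}\,c_2\,c_*\,.
\end{equation}
Its left side is positive, so \emph{the critical tail amplitude $c_*$ is strictly positive.}

\section{Singular behavior of the inverse participation ratios}\label{sec:IPR}

\subsection{Analytic continuation in the tail exponent}

We now drop the constraint $\lambda_\beta=1$. For independent $(\beta,\mu)$ near $(1/2,\mu_c)$, we look for $(c,v)\in\mathbb R\times X_\sigma$ such that
\begin{equation}\label{eq:ext}
(1-\cL_0)v=\cR(cY_\beta+v)\,.
\end{equation}
The map $(\beta,\mu)\mapsto Y_\beta\in\cX$ is analytic, so both sides are analytic maps into $X_\sigma$. At $(1/2,\mu_c)$ the pair $(c_*,v_*)$ is a solution, and the derivative of the equation with respect to $(c,v)$ is the isomorphism of Lemma~\ref{lem:zero}(a). The implicit function theorem gives an analytic solution $c(\beta,\mu)$, $v(\beta,\mu)$. We put
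\[
\tilde y=cY_\beta+v,\qquad\tilde\Phi=d\,(\Phi_0-\tilde y)\,.
\]
By construction,
\begin{equation}\label{eq:defect}
(1-\cL_0)\tilde y-\cR(\tilde y)=c\,(1-\lambda_\beta)Y_\beta\,.
\end{equation}
Hence $\tilde\Phi$ solves Eq.~\eqref{eq:Phi} whenever $\lambda_\beta(\mu)=1$. That equation has more than one solution, so we must check that we have found the physical one.

\begin{lemma}\label{lem:phys}
For $\mu$ near $\mu_c$ on the localized side, $\Phi=\tilde\Phi(\beta(\mu),\mu)$, and $N_i<\infty$ almost surely.
\end{lemma}

\begin{proof}
We first show that $|\tilde\Phi|\le\Phi_0$. We have $\tilde y=\omega_0e^{\beta t}[cF_\beta+O(e^{(\sigma-\beta)t})]$, with $c$ close to $c_*>0$. So there is $t_1$, independent of $\mu$, such that $0\le\tilde y\le\Phi_0$ for $t\le t_1$. For $t\ge t_1$ the critical solution satisfies $0\le\Phi\le\exp(-\theta e^{t_1})\Phi_0$. Both $\tilde\Phi$ and $\Phi_0\asymp\omega_0$ depend continuously on the parameters in $X_0$, so $|\tilde\Phi|\le\Phi_0$ in this region too.

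Replacing one convolution factor at a time in Eq.~\eqref{eq:Phi} now gives $|\Phi_{n+1}-\tilde\Phi|\le\cK|\Phi_n-\tilde\Phi|$. Since $\beta(\mu)\ge1/2$, we have $|\Phi_0-\tilde\Phi|\le CY$. Lemma~\ref{lem:K}(a) shows that $\Phi_n\to\tilde\Phi$. The bound $\Phi_0-\Phi\le CY$ implies that $N_i$ is finite.
\end{proof}

Let a dot denote $\partial_\beta$ at $(1/2,\mu_c)$. The factor $1-\lambda_\beta$ vanishes to second order there, so Eq.~\eqref{eq:defect} gives $(1-\cL)\dot{\tilde y}=0$. Also $\dot{\tilde y}=c_*Y'+\dot cY+\dot v$. The uniqueness in Lemma~\ref{lem:zero}(b) then gives
\begin{equation}\label{eq:ydot}
\dot{\tilde y}=-c_*\,\zeta\,.
\end{equation}
This is the mechanism asked for in Ref.~\cite{rt}. To first order, a change of $\beta$ requires no change of the disorder, so it must move the whole solution along the zero mode. In particular, if $\zeta\in-Y'+bY+X_\sigma$, the prefactor of the tail varies at the rate $\dot c=-b\,c_*$.

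\subsection{The generalized IPRs and the prefactor of the tail}

\begin{theorem}\label{th:main}
Let $k\ge2$ and let $\mu_c$ be critical. There is a neighborhood $\mathcal U$ of $\mu_c$ in $\cM$ such that, for every $\mu\in\mathcal U$ on the localized side, the limits~\eqref{eq:Ip} exist and
\[
\rho^{-1}\avg{\mu(\Sigma);\hat m>x}\sim\mathcal C(\mu)\,x^{-\beta(\mu)}\quad\text{as }x\to\infty,\qquad\mathcal C(\mu)>0\,.
\]
Each of the quantities $O=I_p$ (with $p>1$), $O=S$ and $O=\mathcal C$ satisfies
\begin{equation}\label{eq:main}
O(\mu)=\mathcal A_O(\mu)+\mathcal B_O(\mu)\Big(\beta(\mu)-\frac12\Big),
\end{equation}
where $\mathcal A_O$ and $\mathcal B_O$ are real analytic on $\mathcal U$. For the IPRs, $I_p^{(c)}\equiv I_p(\mu_c)>0$ and
\begin{equation}\label{eq:Ap}
A_p\equiv\mathcal B_{I_p}(\mu_c)=\frac{(k+1)\,c_*}{\rho\,\Gamma(p-1)}\int_0^\infty s^{p-2}\,(\Phi*R\zeta)(0,s)\,\de s>0\,,
\end{equation}
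with $\Phi$ and $\rho$ evaluated at $\mu_c$.
\end{theorem}

\begin{proof}
Define $\hat Q(s;\beta,\mu)$ by inserting $\tilde\Phi$ in the convolution in Eq.~\eqref{eq:Q}. The function $\tilde\Phi$ is analytic in $(\beta,\mu)$ with values in $d^{1/2}X_0$, and $\Phi_0-\tilde\Phi$ is analytic with values in $X_{1-\sigma}$. Since $d\le e^{-\theta s}$, Eq.~\eqref{eq:conv} shows that $e^{s/2}\hat Q$ and $s^{\sigma-1}(\rho-\hat Q)$ are analytic with values in $L^\infty(\de s)$. The integrals~\eqref{eq:IpQ} are therefore analytic in $(\beta,\mu)$. By Lemmas~\ref{lem:eta} and~\ref{lem:phys}, they equal $I_p$ and $S$ at $\beta=\beta(\mu)$.

Next, $\Phi_0-\tilde\Phi-cY_\beta\in X_\sigma$. Expanding Eq.~\eqref{eq:Q} as in Eq.~\eqref{eq:y} gives
\[
\rho-\hat Q(s)=\rho\,\Gamma(1-\beta)\,\mathcal C\,s^\beta+O(s^\sigma),\qquad
\mathcal C=\frac{(k+1)\,c}{\rho\,\Gamma(1-\beta)}\int\Phi_0(h)\,\omega_\beta(h)F_\beta(1/h)\,\de h\,.
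\]
This $\mathcal C$ is positive and analytic in $(\beta,\mu)$. Karamata's Tauberian theorem turns the expansion into the stated tail.

Now split each of these analytic functions into its even and odd parts in $\delta=\beta-1/2$, writing $O=O_{\rm e}(\delta^2,\mu)+\delta\,O_{\rm o}(\delta^2,\mu)$. Substituting $\delta^2=\Delta(\mu)$ gives Eq.~\eqref{eq:main}, with $\mathcal B_O(\mu_c)=\dot O$. Finally, $\rho$ does not depend on $\beta$, and Eqs.~\eqref{eq:ydot} and~\eqref{eq:Phi} give
\begin{equation}\label{eq:Qdot}
\dot{\hat Q}(s)=(k+1)\,c_*\big[\mu*(R\Phi)^{*k}*R(d\,\zeta)\big](0,s)=(k+1)\,c_*\,(\Phi*R\zeta)(0,s)\,.
\end{equation}
This is positive because $c_*$, $\Phi$ and $\zeta$ are positive, and Eq.~\eqref{eq:Ap} follows.
\end{proof}

The proof also shows that $\hat Q$ differs from its critical value by $(\beta-1/2)\dot{\hat Q}+O(\|\mu-\mu_c\|)$ in $L^\infty$. This is the Laplace-transformed version of the data collapse of Ref.~\cite{rt}, and Eq.~\eqref{eq:Qdot} identifies the scaling function.

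\subsection{An exact amplitude relation}

For the entropy the zero mode can be eliminated. Write the cavity Green's function as $g+\ii\eta\hat g$. As in Refs.~\cite{aat,rt}, let $\hat P(g,s)$ be the joint distribution of $(g,\hat g)$, Laplace transformed in $\hat g$. By App.~\ref{app:eta}, $g=1/h_i$ and $\hat g=N_i/h_i^2-\theta$, so $\hat P(g,s)=e^{\theta s}R\Phi(-g,s)$. At the critical point Eq.~\eqref{eq:yc} gives
\begin{equation}\label{eq:f}
\hat P(g,s)=\hat P(g,0)+f(g)\,s^{1/2}+o(s^{1/2}),\qquad f(g)=-c_*\,\omega_{1/2}(g)F_{1/2}(1/g)\,.
\end{equation}

\begin{theorem}\label{th:entropy}
At every critical point, the coefficient of $\beta-1/2$ in the participation entropy is
\begin{equation}\label{eq:entropy}
\mathcal B_S(\mu_c)=-\frac{(k+1)\,c_2}{2\rho}\int_{-\infty}^{\infty}f(g)\,f(1/g)\,\frac{\de g}{|g|}<0\,.
\end{equation}
\end{theorem}

\begin{proof}
We use $e^t=s+sh^2$, the identity $R(sh^2\Phi)=sR\Phi$, and the symmetry of the pairing. They give
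\[
[\zeta,e^t\Phi]=\int_0^\infty\big(\Phi*R\zeta+\zeta*R\Phi\big)(0,s)\,\frac{\de s}{s}\,.
\]
Because $\zeta=k\,\tilde q*R(d\,\zeta)$, the second term equals $k\,[\mu*(R\Phi)^{*k}*R(d\,\zeta)](0,s)$, which is $k$ times the first. Eqs.~\eqref{eq:IpQ}, \eqref{eq:Qdot} and~\eqref{eq:sumrule} then give
\[
-\rho\,\dot S=\int_0^\infty\dot{\hat Q}(s)\frac{\de s}{s}=c_*\,[\zeta,e^t\Phi]=\frac{k+1}{2}\,c_2\,c_*^2\,.
\]
By Eqs.~\eqref{eq:norm} and~\eqref{eq:f}, the integral in Eq.~\eqref{eq:entropy} equals $c_*^2$.
\end{proof}

\subsection{Dependence on the disorder strength}

\begin{corollary}\label{cor}
Let $\mu_W$ be admissible densities that are Lipschitz in $W$ as elements of $\cM$, for instance the box densities. Let $\mu_{W_c}$ be critical, and let $W\to W_c$ on the localized side.

(a) Without further assumptions, $I_p=I_p^{(c)}+A_p\,(\beta-1/2)+O(|W-W_c|)$.

(b) If the crossing is transversal, meaning that $1-\lambda_{1/2}\sim c_1(W-W_c)$ with $c_1>0$, then
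\begin{equation}\label{eq:ap}
I_p-I_p^{(c)}\sim a_p\sqrt{W-W_c}\,,\quad a_p=A_p\sqrt{\frac{c_1}{c_2}}>0,\qquad
S-S^{(c)}\sim-\frac{(k+1)\,c_*^2}{2\rho}\sqrt{c_1c_2\,(W-W_c)}\,.
\end{equation}

(c) If in addition $\mu_W$ is analytic in $W$, as for Gaussian or Cauchy disorder, then $I_p$, $S$ and $\mathcal C$ are convergent power series in $\sqrt{W-W_c}$.

(d) For Cauchy disorder at $E=0$ and every $k\ge2$, a critical $W_c$ exists and the crossing is transversal.
\end{corollary}

\begin{proof}
Parts (a)--(c) follow from Theorems~\ref{th:main} and~\ref{th:entropy} and Eq.~\eqref{eq:beta}. Part (d) is proved in App.~\ref{app:cauchy}.
\end{proof}

Parts (a)--(c) apply equally to a mobility edge crossed by varying $E$. Part (a) is the linear relation between $I_2$ and $\beta$ observed in Ref.~\cite{rt}, and part (b) is Eq.~\eqref{eq:RT}. For the box and the Gaussian we have not proved that $c_1\neq0$. This is a property of the linear operator~\eqref{eq:T} alone, and for the model of Ref.~\cite{rt} it is known numerically~\cite{tm}.

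\section{Conclusions}\label{sec:conclusions}

We have shown that the localized solution on the BL is analytic at the transition once the tail exponent is used as a coordinate. This explains why the exponent, the prefactor and the bulk of the distribution share one singularity, and it determines the form of all higher corrections. The singular term of every IPR is strictly positive. That of the entropy obeys Eq.~\eqref{eq:entropy}, which has no adjustable parameter and could be tested by population dynamics.

The same analytic family, evaluated at $1-\beta(\mu)$, is a second solution of Eq.~\eqref{eq:Phi}. The two solutions merge at the transition and continue as a complex conjugate pair for $\lambda_{1/2}>1$. The collision of exponents discussed in Ref.~\cite{sv} is thus a fold of the full non-linear equation~\eqref{eq:Phi}.

Some questions remain. Transversality for the box should be proved, and we have not shown that the coefficient $\mathcal B_{\mathcal C}(\mu_c)$ of the tail prefactor is always nonzero. Our analysis does not cover the metallic side or finite graphs.

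\appendix

\section{Spectral properties of the integral operator}\label{app:T}

We prove Lemma~\ref{lem:T}. The first three steps do not use $\lambda_{1/2}=1$.

\emph{Bounds on $\Phi_0$.} Since $\Phi_0\le\sup\mu$, we have $R\Phi_0\le C/x^2$. One of the $k+1$ independent summands of $h$ has modulus at least $|h|/(k+1)$, so $\Phi_0\le C\omega_0$. Being a convolution of a bounded and an integrable function, $\Phi_0$ is continuous.

If $x\in\operatorname{supp}R\Phi_0$ and $e\in\operatorname{supp}\mu$, then $-1/(e+kx)$ belongs to $\operatorname{supp}R\Phi_0$ whenever it is finite. For $|e|<2\sqrt k$ this M\"obius map is elliptic. There are uncountably many such $e$ in the support, so we can choose one with irrational rotation number. We can also choose $x$ whose orbit avoids infinity. The orbit is dense, so $R\Phi_0>0$ on a dense open set. As $k\ge2$, it follows that $\Phi_0>0$ everywhere. Hence $R\Phi_0\ge C^{-1}x^{-2}$ for $|x|\ge1$, and Eq.~\eqref{eq:stat} gives $\Phi_0\asymp\omega_0$. Since $R\omega_0=\omega_0$, also $q\asymp\omega_0$.

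\emph{Compactness and positivity.} We have $\omega_\beta T_\beta F=k\,q*\phi$, with $\phi(x)=\omega_\beta(x)F(-1/x)$. So $T_\beta$ is uniformly bounded for $0\le\mathrm{Re}\,\beta\le1$. It is analytic in $\beta$ inside this strip, and linear in $q\in\omega_0L^\infty$.

For a bounded sequence $F_n$, the functions $U_n=T_\beta F_n$ are locally equicontinuous. A subsequence converges locally uniformly to some $U$. Separating the region $|h-V|<\delta$ in Eq.~\eqref{eq:T} gives
\[
\|T_\beta(U_n-U)\|_\infty\le C\sup_{|h|\le1/\delta}|U_n-U|+C\delta\,.
\]
Thus $T_\beta^2$ is compact, and every nonzero point of the spectrum of $T_\beta$ is an isolated eigenvalue.

For real $\beta$ and nonzero $F\ge0$, $T_\beta F$ is continuous and positive. Then $T_\beta^2F$ is bounded away from zero: for large $|h|$ it suffices to keep $|V|\le1$ in Eq.~\eqref{eq:T}. By the Krein--Rutman theorem for compact, strongly positive operators, $\lambda_\beta$ is algebraically simple and $F_\beta\asymp1$.

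\emph{Symmetry.} For the symmetric form $(F,\tilde F)=\int F(h)\tilde F(1/h)\omega_0(h)\,\de h$ one finds
\begin{equation}\label{eq:dual}
(T_\beta F,\tilde F)=k\,(q*\phi*\tilde\phi)(0)=(F,T_{1-\beta}\tilde F),\qquad\tilde\phi(x)=\omega_{1-\beta}(x)\tilde F(-1/x)\,.
\end{equation}
This gives the known relation $\lambda_\beta=\lambda_{1-\beta}$~\cite{aat}.

\emph{Curvature.} From now on $\mu=\mu_c$ and $F=F_{1/2}$. The operator $U\mapsto T_{1/2}(FU)/F$ defines a Markov chain $h\to h'=m_Vh$, whose stationary density is the integrand of Eq.~\eqref{eq:norm}. In terms of this chain the eigenvalue equation is
\[
\lambda_\beta=\mathbb E_h\Big[\nu_V(h)^{1-2\beta}\,\frac{(F_\beta/F)(h')}{(F_\beta/F)(h)}\Big].
\]
We differentiate twice at $\beta=1/2$ and average over stationary $h$. With $\chi=\partial_\beta\ln F_\beta|_{\beta=1/2}$, this gives
\[
2c_2=\mathbb E\big[(\chi(h')-\chi(h)-2\ln\nu_V(h))^2\big].
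\]
It is positive because $\chi$ is bounded and $\ln\nu_V(h)$ is not.

\emph{The critical line.} Let $T_{1/2+\ii\tau}U=U\neq0$. Then $|U|\le T_{1/2}|U|$, and pairing with $F$ forces equality. So $|U|$ is proportional to $F$, and the phase $\hat U=U/|U|$ satisfies
\[
(1+h^2)^{\ii\tau}\hat U(h)=(1+x^2)^{\ii\tau}\hat U(-1/x)
\]
for almost all $(h,x)$. Both sides are then constant. This implies $|x|^{2\ii\tau}=1$ for almost all $x$, that is, $\tau=0$.

\emph{Stability of $\Phi_0$.} The linearization of Eq.~\eqref{eq:stat} is conjugate to $1-T_0$, and we show that it is injective. Let $\phi=k\,q*R\phi$ with $|\phi|\le C\omega_0$. Integration gives $\int\phi=0$. Hence $U(x)=\int_{-\infty}^x\phi$ is Lipschitz for the chordal distance $r(x,y)=|x-y|/\sqrt{(1+x^2)(1+y^2)}$. Moreover
\[
U(x)-U(y)=k\int q(V)\,[U(m_Vx)-U(m_Vy)]\,\de V,\qquad r(m_Vx,m_Vy)=r(x-V,y-V)=\nu_V(x)\nu_V(y)\,r(x,y)\,.
\]
The ratio $\Lambda(x,y)=|U(x)-U(y)|/\sqrt{r(x,y)F(x)F(y)}$ therefore satisfies $\Lambda\le C\sqrt r$ and
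\[
\Lambda(x,y)\le k\int q(V)\Big[\frac{\nu_V(x)F(m_Vx)}{F(x)}\,\frac{\nu_V(y)F(m_Vy)}{F(y)}\Big]^{1/2}\Lambda(m_Vx,m_Vy)\,\de V\,.
\]
By the Cauchy--Schwarz inequality the total weight on the right is at most $\lambda_{1/2}=1$.

Suppose that $\Lambda_*=\sup\Lambda>0$, and choose $L$ so that $r\le2/L$ implies $\Lambda\le\Lambda_*/2$. This covers all pairs with $|x|,|y|\ge L$. Otherwise, say $|y|<L$, and consider $V$ of sign opposite to $x$ with $2L\le|V|\le2L+1$. For these $V$ we have $|x-V|,|y-V|\ge L$, so $\Lambda(m_Vx,m_Vy)\le\Lambda_*/2$. They carry a weight bounded below uniformly in $x$ and $y$. Hence $\sup\Lambda<\Lambda_*$, a contradiction. So $\phi=0$.

Thus $1-T_0$ is invertible, and the implicit function theorem gives the analytic branch $\Phi_0(\mu)$. By continuity $\Phi_0\asymp\omega_0$ near $\mu_c$. If $\int\mu=1$, the mass $z>0$ of $\Phi_0$ satisfies $z=z^k$ and so equals one. Analytic perturbation theory for a simple isolated eigenvalue, together with Eq.~\eqref{eq:dual}, completes the proof.

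\section{The limit of vanishing regulator}\label{app:eta}

We prove Lemma~\ref{lem:eta}, by an argument in the spirit of Ref.~\cite{sw}. Let $H_i$ be the restriction of $H$ to $i$ and its descendants. The vector $\phi_l=\psi_l/\psi_{\bar\imath}$ has finite norm $\|\phi\|^2=N_i/h_i^2-\theta$, and it solves $(H_i-E)\phi=|i\rangle$.

Averaging over one site energy bounds the mean imaginary part of any diagonal resolvent element by $\pi\sup\mu$. So $E$ is almost surely not an eigenvalue of $H_i$. By the spectral theorem, $(H_i-E-\ii\eta)^{-1}|i\rangle\to\phi$ in norm. The cavity Green's function therefore tends to $\phi_i=1/h_i$, and its imaginary part divided by $\eta$ tends to $\|\phi\|^2$.

It follows that $G_{00}^{-1}=\epsilon_0-E-\Sigma_\eta-\ii\eta\hat m_\eta$, where $\Sigma_\eta\to\Sigma$ and $1\le\hat m_\eta\to\hat m$, both independent of $\epsilon_0$. The change of variables of Ref.~\cite{rt} gives
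\[
\eta^{p-1}\avg{|G_{00}|^p}=\Big\langle\hat m_\eta^{1-p}\int\frac{\mu(\Sigma_\eta+\eta\hat m_\eta x)}{(1+x^2)^{p/2}}\,\de x\Big\rangle,\qquad
\avg{\mathrm{Im}\,G_{00}}=\Big\langle\int\frac{\mu(\Sigma_\eta+\eta\hat m_\eta x)}{1+x^2}\,\de x\Big\rangle.
\]
Since $\Sigma$ has a density, $\mu$ is almost surely continuous at $\Sigma$. Dominated convergence gives $I_p=\avg{\mu(\Sigma)\hat m^{1-p}}/\rho$, and hence $S=\avg{\mu(\Sigma)\ln\hat m}/\rho$. The integral representations of $\hat m^{1-p}$ and $\ln\hat m$ give Eq.~\eqref{eq:IpQ}.

\section{Expansion in the linearized regime}\label{app:mellin}

We prove Lemma~\ref{lem:mellin}. In this Appendix $1/4\le\gamma\le3/4$.

\emph{Smoothing.} The norm of $w\mapsto q_1*Rw$ on $X_\gamma$ is at most $\sup_h\int|q_1(V)|\,(1+\nu_V(h)^{3/2})\,\de V$. If $|q_1|\le C\omega_0$, the region $|V|>M$ contributes $O(M^{-1/2})$, as one sees by splitting at $|h-V|=|h|/2$. For $|V|\le M$ the factor $\nu_V$ is bounded. So $q$ can be approximated in this norm by a smooth function with compact support in $\mathbb R\setminus\{0\}$. Let $\cS$ be the cube of the corresponding approximation of $\cL_0$. We can arrange that
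\[
\cL_0^3=\cS+\cE,\qquad\|\cE\|_{X_\gamma\to X_\gamma}\le1/2\quad\text{for all }\gamma\,.
\]

For $z\in\mathbb R^2$ put $\varphi(z)=z_1^{-2}w(z_2/z_1,z_1^2)$, so that $|z|^2=e^t$ and $\varphi=\bar w/|z|^2$. In these variables
\[
\cL_0\varphi(z)=k\int q(V)\,\varphi(M_Vz)\,\de V,\qquad M_V=\begin{pmatrix}-V&1\\-1&0\end{pmatrix}.
\]
The matrix $A=M_{V_3}M_{V_2}M_{V_1}$ has entries $A_{22}=V_2$, $A_{21}=1-V_1V_2$ and $A_{12}=V_2V_3-1$. So $(V_1,V_2,V_3)$ are coordinates on the part of $SL_2(\mathbb R)$ where $A_{22}\ne0$. Consequently $\cS\varphi(z)=\int\kappa(A)\varphi(Az)\,\de A$, with $\kappa$ smooth and compactly supported and $\de A$ the Haar measure.

For given $z$, the dilation $z\to e^rz$ is produced by a matrix $A_r$ conjugate to $\mathrm{diag}(e^r,e^{-r})$ by a rotation. Thus $\cS\varphi(e^rz)=\int\kappa(AA_r^{-1})\varphi(Az)\,\de A$, and derivatives in $r$ fall on $\kappa$. We conclude that $\cS$ has finite range in $t$, and that every $D^n\cS$ is bounded on $X_\gamma$, uniformly in $\gamma$.

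\emph{Choice of $\sigma$.} For $w=\omega_0e^{\beta t}F$ we have $D\cS w=\beta\cS w$. Hence $\|T_\beta^3\|\le1/2+C/|\beta|$, and $(1-T_\beta)^{-1}$ is uniformly bounded at large $|\mathrm{Im}\,\beta|$. By Lemma~\ref{lem:T}(b,c), its only singularity in a narrow strip around $\mathrm{Re}\,\beta=1/2$ is the double pole of $(1-\lambda_\beta)^{-1}$ at $\beta=1/2$. We choose $\sigma\in(1/2,2/3)$ with $\lambda_\sigma>1$ such that $\sigma$ and $1-\sigma$ lie in the interior of this strip.

\emph{Right inverses.} Let $\gamma\in\{1-\sigma,\sigma\}$ and $J\in X_\gamma$. Write $J^\sharp=(1-\cE)^{-1}J=\sum_{n\in\mathbb Z}J_n$, with $J_n$ supported in $n\le t<n+1$. The transforms $\hat J_n(\beta)=\int e^{-\beta t}\,(\cS J_n/\omega_0)\,\de t\in L^\infty(\mathbb R)$ are entire. Two integrations by parts give, in the strip,
\[
\|\hat J_n(\beta)\|_\infty\le C\,e^{(\gamma-\mathrm{Re}\,\beta)n}(1+|\beta|)^{-2}.
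\]
Define
\[
\cG_\gamma J=(1+\cL_0+\cL_0^2)J^\sharp+\sum_n\frac{\omega_0}{2\pi\ii}\int_{\mathrm{Re}\,\beta=\gamma}e^{\beta t}(1-T_\beta)^{-1}\hat J_n(\beta)\,\de\beta\,.
\]
Moving the contour to $\gamma\pm\delta$, with $\delta$ small, bounds the $n$-th term by $C\omega_0e^{\gamma t-\delta|t-n|}$. So $\cG_\gamma J\in X_\gamma$. By Mellin inversion, $(1-\cL_0)\cG_\gamma J=(1-\cL_0^3)J^\sharp+\cS J^\sharp=J$.

If $J\in X_{1-\sigma}\cap X_\sigma$, the difference $\cG_\sigma J-\cG_{1-\sigma}J$ is a sum of residues at $\beta=1/2$. The $n$-th residue is a combination of $Y$ and $Y'$, with coefficients $O((1+|n|)e^{-(\sigma-1/2)|n|})$. So the difference lies in the span of $Y$ and $Y'$.

\emph{Uniqueness.} Let $w\in X_{1-\sigma}$ and $\cL_0w=w$. For $J\in X_0$ with compact support in $t$, moving the contour shows that $\cG_\sigma J\in X_{\sigma-\delta}\cap X_{\sigma+\delta}$. The pairings below then converge absolutely, and
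\[
[w,J]=[w,(1-\cL_0)\cG_\sigma J]=[(1-\cL_0)w,\cG_\sigma J]=0\,.
\]
Hence $w=0$.

\emph{Conclusion.} In the lemma we may subtract an element of $X_\sigma$ and assume that $w\in X_{1-\sigma}$. Then $J=(1-\cL_0)w$ belongs to $X_{1-\sigma}\cap X_\sigma$. By uniqueness $w=\cG_{1-\sigma}J$, which differs from $\cG_\sigma J\in X_\sigma$ by a combination of $Y$ and $Y'$.

\section{Transversality for Cauchy disorder}\label{app:cauchy}

Let $\mu$ be the centered Cauchy density of width $W$, and let $a>0$ solve $a(W+ka)=1$. The Cauchy density of width $1/a$ is stationary, and $q$ is Cauchy of width $\ell=1/a-a$. Since $\de a/\de W<0$, we have $\de\ell/\de W>0$.

The eigenfunction $F_{1/2}$ is even, because $q$ is even and the eigenvalue is simple. We normalize it by Eq.~\eqref{eq:norm}. Then $\phi(x)=\omega_{1/2}(x)F_{1/2}(-1/x)$ is even and square integrable, so its Fourier transform $\hat\phi$ is real. First-order perturbation theory in Eq.~\eqref{eq:dual} gives
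\[
\frac{\de\lambda_{1/2}}{\de\ell}=k\,(\partial_\ell q*\phi*\phi)(0)=-\frac{k}{2\pi}\int|\xi|\,e^{-\ell|\xi|}\,\hat\phi(\xi)^2\,\de\xi<0\,.
\]

It remains to show that $\lambda_{1/2}$ crosses one. The chain $h\to m_Vh$, with $V$ drawn from $q$, preserves the Cauchy law of width $a$. Under this law $\avg{\ln\nu_V(h)}=\ln(1+a)-\ln(1+1/a)=\ln a$. Jensen's inequality applied to $T_{1/2}^n1$ gives $\lambda_{1/2}\ge ka$, and $ka\to\sqrt k>1$ as $W\to0$.

In the other direction, the Cauchy--Schwarz inequality and the symmetry give $\lambda_{1/2}\le\sqrt{\lambda_{1/4}\lambda_{3/4}}=\lambda_{3/4}$. The eigenvalue equation for the bounded function $\omega_{3/4}F_{3/4}$ gives $\lambda_{3/4}\le k\sup\,(q*|x|^{-1/2})=O(\ell^{-1/2})$. This tends to zero as $W\to\infty$, which proves Corollary~\ref{cor}(d).

\end{document}
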